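# The strong chromatic index is at most $1.33\Delta^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph of sufficiently large maximum degree $\Delta$ has strong chromatic index at most $1.33\Delta^2$. The best previous bound was $1.333168\Delta^2$. The main new tool is a local inequality of Reed type for critical edge sets. It is proved by recolouring and then turning the colours that cannot be moved into extra edges of a strong clique in an auxiliary multigraph.

## 1. Introduction

Two distinct edges *conflict* if they share an endpoint or are joined by an edge. A *strong edge colouring* gives different colours to conflicting edges, and $\chi'_s(G)$ is the least number of colours in such a colouring. A *strong clique* is a set of pairwise conflicting edges. Graphs are finite and simple unless called multigraphs.

Erdős and Nešetřil [4] conjectured that $\chi'_s(G)\le\frac54\Delta^2$ for graphs of maximum degree $\Delta$. For large $\Delta$, the bound $\chi'_s(G)\le c\Delta^2$ has been proved with the following constants.

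| $c$ | Authors |
|---|---|
| 1.998 | Molloy and Reed [9] |
| 1.93 | Bruhn and Joos [2] |
| 1.835 | Bonamy, Perrett and Postle [1] |
| 1.772 | Hurley, de Joannis de Verclos and Kang [5] |
| 1.73 | Davey, Hurley, de Joannis de Verclos, Kang and Volec [3] |
| 1.6388 | Wang [11], November 2026 |
| 1.333168 | Wang [12], December 2026 |

The last bound is the best that we know of. It builds on the random-order method of Luo, Yu and Zhou [8] for bipartite graphs. Wang obtains $4/3+o(1)$ from random star forests. He then saves about $0.000165$ using the strong clique bound of Kumar, Mohar and Pragada [6]. We make the saving below $4/3$ twenty times larger.

**Theorem 1.** *Every graph $G$ of sufficiently large maximum degree $\Delta$ satisfies $\chi'_s(G)\le1.33\Delta^2$.*

The conjectured constant $5/4$ remains open. Apart from the Chernoff bound and the Lovász Local Lemma, we use one external result, from a recent preprint.

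**Theorem 2** (Lu, Qiao, Ying and Song [7]). *In a finite loopless multigraph of maximum degree $D$, every strong clique has at most $D^2+\lfloor D/2\rfloor^2\le\frac54D^2$ edges.*

The overall strategy is Wang's [12]. In a minimal counterexample, a clique bound excludes edges whose surroundings are small and nearly closed, and random star forests colour all other edges. The forest process and the rounding argument in Section 4 come from [8, 12]; we include their proofs. The new ingredients are:

* Proposition 3, the recolouring inequality. It uses Theorem 2 for multigraphs, although $G$ is simple.
* A different distribution of palette sizes, with an atom at $\Delta$ (Lemma 4), and an estimate of the resulting non-monotone gain (Lemma 6).

All numerical checks in this paper can be done with a calculator.

## 2. Notation

Every graph of maximum degree $\Delta$ is an induced subgraph of a $\Delta$-regular graph. To see this, repeatedly take two copies and join the two copies of each vertex of degree less than $\Delta$. So we assume throughout that $G=(V,E)$ is $\Delta$-regular. Asymptotic notation refers to $\Delta\to\infty$ and is uniform over graphs and edges.

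Write $s_+=\max\{s,0\}$. For a function $f$ on $S\subseteq V$, write
$$\langle f\rangle_S=\frac1\Delta\sum_{v\in S}f(v).$$

Fix an edge $e=x_1x_2$ and let $B=N(x_1)\cup N(x_2)$. An edge other than $e$ conflicts with $e$ exactly when it meets $B$. For $z\notin B$ put
$$w_z=\frac{|N(z)\cap B|}{\Delta},\qquad y_z=1-w_z,$$
and let $R=\langle w\rangle_{V\setminus B}$. The number of edges meeting $B$ is
$$\tfrac12\bigl(|B|\Delta+R\Delta^2\bigr)\le(1+R/2)\Delta^2.\tag{1}$$

Let $Z=\{z\notin B:w_z>0.55\}$ and $C=B\cup Z$. For $u\in C$ let $\sigma(u)=|N(u)\setminus C|/\Delta$. Note that $\sigma(z)\le y_z<0.45$ for $z\in Z$. Put
$$\rho=\langle\sigma\rangle_B=\langle w\rangle_{V\setminus C},\qquad \zeta=\langle y\rangle_Z,\qquad
\Phi=2.4\rho-\langle\sigma^2\rangle_B+\bigl\langle\tfrac{10}3y-y^2\bigr\rangle_Z .$$
All these quantities depend on $e$.

## 3. A recolouring inequality

Call $\mathcal E\subseteq E$ *$k$-critical* if it is an inclusion-minimal set of edges with no strong colouring in $k$ colours. Conflicts are always taken in $G$.

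**Proposition 3.** *Let $\mathcal E$ be $k$-critical and $e\in\mathcal E$. Then $k+1\le(1+R/2)\Delta^2$. If moreover $\rho\le0.075$ and $\zeta\le0.06$, then*
$$\frac{4k}{\Delta^2}\le\frac92+R+\Phi+O(1/\Delta).$$

When $\Phi=0$, this bounds $k$ asymptotically by the average of the degree bound (1) and the clique bound $\frac54\Delta^2$, as in Reed's conjecture [10].

**Proof.** Fix a strong $k$-colouring of $\mathcal E\setminus\{e\}$. Every colour appears on an edge meeting $B$, since otherwise we could colour $e$. Together with (1), this gives the first assertion.

Let $Q$ be the set of coloured edges meeting $B$ whose colour appears on no other edge meeting $B$. Put $q=|Q|/\Delta^2$. By (1),
$$q\ge\frac{2k}{\Delta^2}-1-\frac R2.$$
It therefore suffices to prove
$$q\le\tfrac54+\tfrac12\Phi+O(1/\Delta).\tag{2}$$

**Step 1: shifting colours.** Call a coloured edge *exterior* if it is disjoint from $B$. For $f,g\in Q$, write $f\to g$ if no exterior edge with the colour of $g$ conflicts with $f$. This defines a digraph on $Q$ with a loop at every vertex. It has the following property.

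> $(*)$ If $f\ne f'$, $f\to g$, $f'\to g$, and there is a directed path, possibly of length zero, from $g$ to $\{f,f'\}$, then $f$ and $f'$ conflict.

Suppose they do not conflict. Take a shortest such path $g=g_0\to\dots\to g_r$, say with $g_r=f$. Then $f'$ is not on the path. Give $g_i$ the old colour of $g_{i+1}$ for each $i<r$. Give both $f$ and $f'$ the old colour of $g$, and give $e$ the old colour of $f'$. This is a strong $k$-colouring of $\mathcal E$, a contradiction.

In particular, if $f\to g$ and $f\ne g$, then $f$ and $g$ conflict.

**Step 2: counting missing arcs.** For $g\in Q$, let $W_g$ be the set of vertices of $C$ that have a neighbour outside $C$ incident with an edge of the colour of $g$. Let $j_g$ be the number of vertices of $Z$ incident with an exterior edge of that colour. The edges of $Q$ have distinct colours. Hence each $u\in C$ lies in at most $\sigma(u)\Delta^2$ of the sets $W_g$, and $\sum_g j_g\le\zeta\Delta^2$.

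Partition $Q$ into three sets:

* $Q_1$ consists of the edges with both ends in $C$;
* $Q_2$ consists of the other edges $g$ with $j_g=0$;
* $Q_3$ consists of the rest.

Put $q_i=|Q_i|/\Delta^2$. The edges of $Q_2\cup Q_3$ join $B$ to $V\setminus C$, so $q_2+q_3\le\rho$. For $u\in C$ put
$$\lambda(u)=\frac{|\{h\in Q_2:u\in W_h\}|}{\Delta^2}\le\min\{\sigma(u),\rho\}.$$

Let $\Lambda\Delta^4$ be the number of ordered pairs $(f,g)\in Q_1^2$ with $f\not\to g$. For such a pair, $f$ meets $W_g$ or meets the neighbourhood of one of the $j_g$ vertices counted above. A neighbourhood meets at most $\Delta^2$ edges, and a vertex $u\in C$ lies in at most $(1-\sigma(u))\Delta$ edges of $Q_1$. Therefore
$$\Lambda\le\zeta-q_3+\langle(1-\sigma)(\sigma-\lambda)\rangle_C\le2\zeta+\rho<\tfrac15.\tag{3}$$

**Step 3: a large strong clique.** We claim that there is a strong clique $K\subseteq Q_1$ such that $\kappa=|K|/\Delta^2$ satisfies
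$$q_1\le\max\{\kappa,\tfrac65\}+\tfrac56\Lambda.\tag{4}$$
We may assume $q_1\ge\frac65$, since otherwise $K=\varnothing$ works.

Let $D$ be a largest strongly connected component of the digraph induced on $Q_1$, and put $\delta=|D|/\Delta^2$. By $(*)$, the set $\{f\in D:f\to g\}$ is a strong clique for each $g\in D$. Let $K$ be the largest of these sets.

Between two vertices in different components, at least one of the two arcs is missing. Hence
$$\Lambda\ge\tfrac12q_1(q_1-\delta)\qquad\text{and}\qquad
\Lambda\ge\delta(q_1-\delta)+\delta(\delta-\kappa)=\delta(q_1-\kappa).$$
If $\delta\ge\frac65$, the second inequality gives (4). Otherwise the first gives $q_1-\delta\le\frac13$, so $q_1/2\le\delta<\frac65$. Then $\Lambda\ge\delta(q_1-\delta)\ge\frac65(q_1-\frac65)$, which again gives (4).

**Step 4: enlarging the clique in a multigraph.** We claim that
$$\max\{\kappa,\tfrac65\}+q_2\le\tfrac54+\tfrac{11}{30}q_2+\tfrac23\bigl\langle\lambda\bigl(1+(\tfrac14-\sigma)_+\bigr)\bigr\rangle_C+O(1/\Delta).\tag{5}$$
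If $\kappa<\frac65$, this holds because $\frac{19}{30}q_2\le\frac{19}{30}\cdot0.075<\frac1{20}$. So assume $\kappa\ge\frac65$.

Let $h\in Q_2$, let $v=v_h$ be its end in $B$, and put $\ell_h=|W_h|/\Delta$. Note that $\sigma(v)>0$. We have
$$\text{every }f\in K\text{ meets }(N(v)\cap C)\cup W_h.\tag{6}$$
If $f$ conflicts with $h$, this follows from the definition of $W_h$. Otherwise $f\not\to h$ by Step 1, and then $f$ meets $W_h$ because $j_h=0$.

By (6), $\kappa\le1-\sigma(v)+\ell_h$, so $\ell_h\ge\frac15+\sigma(v)$. Define
$$s_h=\tfrac{19}{20}-\ell_h-\frac{\lambda(v)}{\sigma(v)}\bigl(\tfrac14-\sigma(v)\bigr)_+ .$$
Since $\frac{19}{20}-\ell_h\le\frac12+(\frac14-\sigma(v))_+$, we have
$$s_h\le\frac12+\Bigl(1-\frac{\lambda(v)}{\sigma(v)}\Bigr)\bigl(\tfrac14-\sigma(v)\bigr)_+\le\frac32-\frac{\lambda(v)}{\sigma(v)}.\tag{7}$$

Build a multigraph $H$ as follows.

1. Replace each vertex of $G[C]$ by $3\Delta$ copies, and each edge by a complete bipartite graph.
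2. For every $h\in Q_2$ with $s_h>0$, add two new vertices. Join each of them by one edge to every copy of every vertex of $W_h$. Also join each of them by $\lfloor s_h\Delta\rfloor$ further parallel edges, called *marked*, to every copy of $v_h$.
3. Join every two new vertices by an edge.

A new vertex belonging to $h$ has degree at most
$$3\Delta^2(\ell_h+s_h)+2\rho\Delta^2\le\bigl(3\cdot\tfrac{19}{20}+0.15\bigr)\Delta^2=3\Delta^2.$$
For $u\in C$, at most $\sigma(u)\Delta$ edges $h$ have $v_h=u$. So by (7), a copy of $u$ has degree at most
$$\Bigl(3(1-\sigma(u))+2\lambda(u)+2\bigl(\tfrac32\sigma(u)-\lambda(u)\bigr)\Bigr)\Delta^2=3\Delta^2.$$

The copies of the edges of $K$, together with the marked edges, form a strong clique of $H$. Indeed:

* two copies conflict because $K$ is a strong clique of $G[C]$;
* two marked edges conflict because their new ends are equal or adjacent;
* a copy and a marked edge conflict by (6).

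Theorem 2 now gives
$$9\kappa\Delta^4+6\Delta\sum_{h:\,s_h>0}\lfloor s_h\Delta\rfloor\le\tfrac54\cdot9\Delta^4.$$
Thus $\kappa+\frac23\Delta^{-2}\sum_{h\in Q_2}s_h\le\frac54+O(1/\Delta)$. Since $\sum_{h\in Q_2}\ell_h=\Delta^2\langle\lambda\rangle_C$, we also have
$$\Delta^{-2}\sum_{h\in Q_2}s_h\ge\tfrac{19}{20}q_2-\langle\lambda\rangle_C-\langle\lambda(\tfrac14-\sigma)_+\rangle_C .$$
This proves (5).

**Step 5: summation.** Combining (3), (4), (5) and $q_2+q_3\le\rho$ gives
$$q\le\tfrac54+\tfrac{11}{30}\rho+\tfrac56\zeta+\langle F\rangle_C+O(1/\Delta),$$
where
$$F=\tfrac56(1-\sigma)(\sigma-\lambda)+\tfrac23\lambda\bigl(1+(\tfrac14-\sigma)_+\bigr).$$

We check that $F\le\frac56\sigma-\frac12\sigma^2$ at every vertex. If $\sigma\le\frac13$, the coefficients of $\sigma-\lambda$ and of $\lambda$ are both at most $\frac56-\frac12\sigma$. If $\sigma>\frac13$, then $\lambda\le0.075$ gives
$$F=\tfrac56\sigma(1-\sigma)+\lambda(\tfrac56\sigma-\tfrac16)\le\tfrac56\sigma-\tfrac56\sigma^2+\tfrac1{16}\sigma\le\tfrac56\sigma-\tfrac12\sigma^2.$$
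This upper bound increases on $[0,0.45]$, so on $Z$ we may replace $\sigma$ by $y$. Hence
$$q\le\tfrac54+\tfrac65\rho-\tfrac12\langle\sigma^2\rangle_B+\langle\tfrac53y-\tfrac12y^2\rangle_Z+O(1/\Delta),$$
which is (2). ∎

## 4. Random star forests

Give each vertex $v$ an independent exponential *clock* $\xi_v$ of rate $1/\Delta$. Process the vertices in increasing order of their clocks. A vertex $v$ becomes a *centre*, at time $\xi_v$, if none of its earlier neighbours is a centre.

Fix an edge $e$. Run the same process on $G-B$, and call its centres *outer centres*. Let $\Delta U(t)$ be the number of vertices of $B$ adjacent to an outer centre with clock at most $t$. Then $U$ is nondecreasing and $U\le2-2/\Delta$.

Let $\tau_0$ be an independent exponential variable of rate $2$. Define $\tau$ by
$$\int_0^\tau(2-U(s))\,ds=2\tau_0.$$
Then $\tau\ge\tau_0$. Given the clocks outside $B$, the probability that $\tau>t$ is
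$$S(t)=\exp\Bigl(-\int_0^t(2-U(s))\,ds\Bigr).$$

Put $a=3/17$. For $0\le U<2$ define
$$r(U)=\frac{4(U/a-1)}{2-U},\qquad
b(U)=\begin{cases}r(U)\dfrac{1-U}{2-U}&\text{if }a\le U\le1,\\[4pt]0&\text{otherwise,}\end{cases}$$
$$\psi(U)=\min\{1,U/a\}+b(U),\qquad\varphi(U)=\frac{48+3\psi(U)}{65}.$$
Since $b\le14/3$, we have $\varphi\le1$. The *value* of $e$ is
$$\operatorname{val}(e)=\mathbb E\,\varphi(U(\tau)).$$

**Lemma 4.** *Let $0\le U<2$, and let $\alpha_1,\alpha_2\in(0,1]$ satisfy $\alpha_1+\alpha_2\le2-U$. Put*
$$p(s)=\sum_{i=1}^2\min\{1,(s-U)_+/\alpha_i\}.$$
*Then $p(2)=2$ and*
$$34\int_1^2p(s)\,ds+14\,p(1)\ge65\,(2-U)\,\varphi(U).$$

**Proof.** The first claim is clear. Increasing $\alpha_i$ does not increase $p$, so we may assume $\alpha_1+\alpha_2=A:=2-U$. Then
$$\int_U^2p(s)\,ds=\sum_i(A-\alpha_i/2)=\tfrac32A.$$
If $U\ge1$, the left side of the inequality is therefore $51A$, as required.

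If $U<1$, then $\alpha_i\ge1-U$, so $p(s)=(s-U)A/(\alpha_1\alpha_2)$ on $[U,1]$. The left side equals
$$A\Bigl(51+\frac{(1-U)(17U-3)}{\alpha_1\alpha_2}\Bigr).$$
For $U\le a$, use $\alpha_1\alpha_2\ge\alpha_1+\alpha_2-1=1-U$. For $U\ge a$, use $\alpha_1\alpha_2\le A^2/4$. ∎

**Lemma 5.** *Fix $v_0>0$. If every edge of $\mathcal E\subseteq E$ has value at least $v_0$, then $\mathcal E$ has a strong colouring with $(1/v_0+o(1))\Delta^2$ colours.*

**Proof.** *The forests.* Run the process on $G$, and join every non-centre to its earliest neighbouring centre. This gives a star forest. Order its edges by the clocks of their centres. Within a star, order them by independent uniform labels on the leaves.

Suppose $e$ is a forest edge with centre $x$. Define its *rank* as its position in its star plus the number of vertices of $B$ adjacent to a centre earlier than $x$. No centre earlier than $x$ lies in $B$. So an edge of an earlier star that conflicts with $e$ has its leaf in $B$. Thus $e$ conflicts with fewer than $\operatorname{rank}(e)$ earlier forest edges.

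Let $T=\log\Delta$. Let $F_j$ be the set of forest edges of rank at most $j$ whose centre has clock at most $T$.

*Inclusion probabilities.* The edge $e=x_1x_2$ is in the forest exactly when the first centre in $B$ is $x_1$ or $x_2$. Condition on the clocks outside $B$. Until the first centre in $B$ appears, the centres are exactly the outer centres. So the probability that $B$ contains no centre by time $t$ is
$$\exp\Bigl(-\int_0^t\bigl(|B|/\Delta-U(s)\bigr)ds\Bigr)\ge S(t).$$

The vertex $x_i$ has no neighbour outside $B$. It is therefore the first centre in $B$ at time $t$ with density at least $S(t)/\Delta$. In that case its leaves are those of its neighbours that are not adjacent to an earlier outer centre. Write $\alpha_i\Delta$ for their number, so that $\alpha_1+\alpha_2\le2-U(t)$. The position of $e$ in the star is uniform. With $p_t$ the function of Lemma 4 for these parameters, we get
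$$\mathbb P(e\in F_j)\ge\frac1\Delta\,\mathbb E\int_0^TS(t)\,p_t(j/\Delta)\,dt.$$

Let $\ell=\lceil\sqrt\Delta\rceil$, and take the following independent samples:

* $34\ell$ samples of $F_j$ for each $j=\Delta+1,\dots,2\Delta$;
* $14\ell\Delta$ samples of $F_\Delta$;
* $\lceil65\ell\Delta/T\rceil$ further samples of $F_{2\Delta}$.

There are $O(\ell\Delta)$ samples, and their indices $j$ sum to $(65+o(1))\ell\Delta^2$. Since $p_t$ is nondecreasing, Lemma 4 shows that the expected number of samples containing $e$ is at least
$$65\ell\;\mathbb E\int_0^TS(t)\Bigl((2-U(t))\varphi(U(t))+\frac2T\Bigr)dt\ge65\ell\operatorname{val}(e).$$
For the last inequality, note that $\tau$ has conditional density $S(t)(2-U(t))$. Also
$$\int_T^\infty S\,(2-U)\,\varphi(U)\,dt\le S(T)\le\frac1T\int_0^TS\,dt.$$

*Locality.* Let $d=\lceil8T\rceil$. In each sample, discard $e$ if there is a path $u_1\dots u_d$ with $u_1$ within distance $2$ of $e$ and $T\ge\xi_{u_1}>\dots>\xi_{u_d}$. This has probability at most
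$$2\Delta^2\Delta^{d-1}(T/\Delta)^d/d!\le2\Delta^{-7}.$$
Whether a vertex is a centre is determined by following paths with decreasing clocks from it. So the event that $e$ belongs to a sample and is not discarded depends only on variables within distance $d+2$ of $e$.

Put $M=65\ell v_0-\Delta^{1/3}$. By the Chernoff bound, a given $e\in\mathcal E$ remains in fewer than $M$ samples with probability $\exp(-\Omega(\Delta^{1/6}))$. Each such event is mutually independent of all but $\exp(O(\log^2\Delta))$ of the others. By the Local Lemma, we can fix samples in which every $e\in\mathcal E$ remains at least $M$ times.

*Colouring.* Assign each $e\in\mathcal E$ independently to a uniformly random sample containing it. Consider an edge in a sample of index $j$. The number of earlier conflicting edges assigned to that sample has mean at most $j/M=O(\sqrt\Delta)$. It exceeds $j/M+\Delta^{1/3}$ with probability $\exp(-\Omega(\Delta^{1/6}))$. The dependency degree of these events is polynomial in $\Delta$, so the Local Lemma gives an assignment avoiding all of them.

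Colour the edges assigned to each sample greedily, in order, using disjoint palettes for different samples. The total number of colours is at most
$$\frac{(65+o(1))\ell\Delta^2}{M}+O(\ell\Delta^{4/3})=(1/v_0+o(1))\Delta^2.\qquad∎$$

## 5. A lower bound on the value

Fix $e$, and put
$$Y=\{z\notin B:w_z>a\},\qquad L=\{z\notin B:0<w_z\le a\}.$$
Then $Z\subseteq Y$. For $v\in B$ let $\sigma_0(v)=|N(v)\cap L|/\Delta$, so that $\sigma_0(v)\le\sigma(v)$. Define
$$\rho_0=\langle\sigma_0\rangle_B=\langle w\rangle_L,\qquad n=2+|Y|/\Delta,\qquad n_1=n+\rho_0/a.$$
Since $w+y=1$, we have
$$n=2+R-\rho_0+\langle y\rangle_Y,\qquad n_1=2+R+\tfrac{14}3\rho_0+\langle y\rangle_Y.\tag{8}$$
Finally, let
$$I(y)=\int_0^\infty e^{-(n-1+y)t}(1-e^{-t})(y-\rho_0t)_+\,dt.$$

**Lemma 6.**
$$\mathbb E\,\psi(U(\tau))\ge\Bigl\langle\frac1{n+y}\Bigr\rangle_Y+\frac2{an}\Bigl\langle\frac{\sigma_0}{n_1+1+\sigma_0}\Bigr\rangle_B+\bigl\langle r(w)I(y)\bigr\rangle_Y.$$

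**Proof.** We show that $\mathbb E\min\{1,U(\tau_0)/a\}$ is at least the sum of the first two terms, and that $\mathbb E\,b(U(\tau))$ is at least the third. This suffices because $\tau\ge\tau_0$. The first two terms use earliest-clock events similar to those in [12, Lemma 4.1]. Let $\xi_Y$ be the least clock in $Y$, with $\xi_Y=\infty$ if $Y$ is empty.

*First term.* For $z\in Y$, consider the event that $\xi_z$ is smaller than $\tau_0$ and than all other clocks in $Y\cup(N(z)\setminus B)$. It has probability at least $1/(\Delta(n+y_z))$. On this event $z$ is an outer centre, so $U(\tau_0)>a$. These events are disjoint, and all lie in $\{\xi_Y<\tau_0\}$.

*Second term.* We now work on the event $\{\tau_0<\xi_Y\}$. For $o\in L$ and $v\in N(o)\cap B$, call $(o,v)$ *good* if $\xi_o<\tau_0$ and $\xi_o$ is the least clock in
$$J_{o,v}=(N(o)\setminus B)\cup(N(v)\cap L).$$
In a good pair, $o$ is an outer centre. Each $v$ lies in at most one good pair.

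Let $\Delta u_o$ be the number of good pairs containing $o$. Then $u_o\le w_o\le a$ and $\sum_ou_o\le U(\tau_0)$. Hence
$$\min\{1,U(\tau_0)/a\}\ge1-\prod_{o\in L}\Bigl(1-\frac{u_o}a\Bigr)\ge\sum_{o\in L}\frac{u_o}a\prod_{\substack{o'\in L\\ \xi_{o'}<\xi_o}}\Bigl(1-\frac{w_{o'}}a\Bigr).$$

Fix $(o,v)$ and integrate over $\xi_o=t$. There are three independent contributions.

* The event $t<\tau_0<\xi_Y$ has probability $\frac2ne^{-nt}$.
* The density of $\xi_o$, times the probability that all other clocks in $J_{o,v}\setminus Y$ exceed $t$, is at least $\frac1\Delta e^{-(1+\sigma_0(v))t}$.
* Each $o'\in L\setminus J_{o,v}$ contributes a factor of mean $1-\frac{w_{o'}}a(1-e^{-t/\Delta})\ge e^{-w_{o'}t/(a\Delta)}$. The product of these means is at least $e^{-\rho_0t/a}$.

So the pair contributes at least
$$\frac{2}{an\Delta^2(n_1+1+\sigma_0(v))}.$$
Each $v$ lies in $\sigma_0(v)\Delta$ pairs, which gives the second term.

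*Third term.* We have
$$\mathbb E\,b(U(\tau))=\int_0^\infty\mathbb E\bigl[S(t)(2-U(t))\,b(U(t))\bigr]dt.$$
Fix $t$ and $z\in Y$, and write $w=w_z$ and $y=y_z$. Consider the event that

* $\xi_z=s$ for some $s<t$,
* all clocks in $N(z)\setminus(B\cup Y)$ exceed $s$, and
* all clocks in $Y\setminus\{z\}$ exceed $t$.

These events are disjoint for different $z$. The density in $s$ is at least $\frac1\Delta e^{-ys-(n-2)t}$.

On this event $z$ is an outer centre, so $S(t)\ge e^{-2s-(2-w)(t-s)}$. Also
$$w\le U(t)\le w+X,\qquad\text{where }X=\sum_{o\in L:\ \xi_o\le t}w_o.$$
Since $r$ is increasing, $(2-U(t))\,b(U(t))\ge r(w)(y-X)_+$.

The conditioning can only delay clocks in $L$, so the conditional mean of $X$ is at most $\rho_0t$. By Jensen's inequality, $z$ contributes at least
$$\frac{r(w)}\Delta\int_0^\infty\!\!\int_0^te^{-(n-w)t-s}(y-\rho_0t)_+\,ds\,dt=\frac{r(w)I(y)}\Delta.\qquad∎$$

## 6. Comparing the two estimates

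Define
$$\Gamma_0(y)=y-\frac{1.41y}{n+y},\qquad\Gamma_1(y)=1.41\,n\,r(1-y)I(y),\qquad\Gamma_2=\sigma_0\Bigl(\frac{15.98}{n_1+1+\sigma_0}-1\Bigr),$$
and put $\Gamma=\langle\Gamma_0+\Gamma_1\rangle_Y+\langle\Gamma_2\rangle_B$. Both $\Gamma_0$ and $\Gamma_1$ are nonnegative on $Y$.

We have $2.82/a=15.98$ and
$$\Bigl\langle\frac1{n+y}\Bigr\rangle_Y=1-\frac2n-\Bigl\langle\frac y{n(n+y)}\Bigr\rangle_Y.$$
Using (8), Lemma 6 therefore rearranges to
$$\mathbb E\,\psi(U(\tau))\ge\frac{41}{141}+\frac{R+\Gamma-0.82}{1.41\,n}.\tag{9}$$

**Lemma 7.** *If $R\ge0.66$ and $R+\Gamma<0.82$, then $\rho\le0.075$, $\zeta\le0.06$ and $\Gamma\ge\Phi$.*

**Proof.** Put $\varepsilon=0.82-R$, so that $\Gamma<\varepsilon\le0.16$.

**Step 1: the range of the parameters.** Dropping $\Gamma_1$ and using $\sigma_0\le1$ gives
$$0.82>R+\Gamma\ge\Bigl\langle1-\frac{1.41y}{n+y}\Bigr\rangle_Y+\frac{15.98\rho_0}{n_1+2}.$$
The first term on the right is at least $(n-2)\bigl(1-\frac{1.41}{n+1}\bigr)$. This exceeds $0.83$ when $n\ge3.25$, so $n<3.25$.

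The first term is also at least $\langle w\rangle_Y=R-\rho_0$. Thus
$$0.82>(0.66-\rho_0)_++\frac{15.98\rho_0}{5.25+17\rho_0/3}.$$
The right side exceeds $0.83$ at $\rho_0=0.1$ and at $\rho_0=0.66$. It is concave between these points and increasing afterwards. Hence $\rho_0<0.1$, and so $n>2.56$ and $n_1<3.82$.

It follows that $\Gamma\ge0.449\langle y\rangle_Y+1.745\rho_0$. In particular $\varepsilon>0$. By (8),
$$n_1\le2+R+2.68\Gamma\le2.82+1.68\varepsilon<3.089.$$
This gives
$$\langle\Gamma_2\rangle_B\ge2.14\rho_0,\tag{10}$$
so $\rho_0<0.075$ and $n>2.585$. Therefore $\Gamma_0(y)\ge\frac5{11}y$, and (8) and (10) give $n_1\le2+R+2.2\Gamma$. In summary,
$$\rho_0\le0.075,\qquad2.585\le n\le n_1\le2.82+1.2\varepsilon\le3.012.\tag{11}$$

**Step 2: pointwise bounds.** We prove
$$\Gamma_0(y)+\Gamma_1(y)\ge2.4(1-y)\qquad(0.45\le y\le\tfrac{14}{17}),\tag{12}$$
$$\Gamma_1(y)\ge2.95y-y^2-\tfrac56\rho_0\qquad(0\le y\le0.45).\tag{13}$$

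Note that $r(1-y)=\dfrac{56-68y}{3(1+y)}$. Dropping the positive part in $I$ gives
$$I(y)\ge\frac{y-\rho_0\theta}{(n-1+y)(n+y)},\qquad\text{where }\theta=\frac1{n-1+y}+\frac1{n+y}.$$
The ratio $n/((n-1+y)(n+y))$ decreases in $n$. Put $P(y)=(1+y)(2.012+y)(3.012+y)$. By (11) and $\Gamma_1\ge0$,
$$\Gamma_1(y)\ge\frac{1.415(56-68y)}{P(y)}\,(y-\rho_0\theta).\tag{14}$$

*Case $y\ge0.45$.* Here $\rho_0\theta\le0.062$ and $\Gamma_0(y)\ge0.53y$. The function $y-0.062-0.0313P(y)$ is concave, and it is positive at $0.45$ and at $1$. So (14) gives $\Gamma_1(y)\ge0.044(56-68y)$. Hence
$$\Gamma_0+\Gamma_1\ge2.464-2.462y\ge2.4(1-y),$$
which is (12).

*Case $0.1\le y\le0.45$.* Here $\theta\le0.966$, and the fraction in (14) exceeds $2.9$. After replacing $\theta$ by $0.966$, the right side of (14) decreases faster in $\rho_0$ than the right side of (13). It therefore suffices to treat $\rho_0=0.075$, for which it is enough that
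$$1.415(56-68y)(y-0.0725)\ge f(y)P(y),\qquad f(y)=2.95y-y^2-0.0625.$$
The left side is concave. The right side is convex, because
$$(fP)''=-2P+2f'P'+fP'',\qquad f>0,\quad f'\ge2,\quad P'\ge P/1.45,\quad P''>0.$$
So we need only check the endpoints:

* at $y=0.1$, the left side exceeds $1.91$ and the right side is below $1.61$;
* at $y=0.45$, the left side exceeds $13.56$ and the right side is below $13.14$.

*Case $0\le y\le0.1$.* Put $\nu=n+y-\frac12$, so $\nu>2$. Since $1-e^{-t}\ge te^{-t/2}$,
$$I(y)\ge\int_0^{0.45}te^{-\nu t}(y-\rho_0t)_+\,dt.$$
Consider the measure $te^{-\nu t}dt$ on $[0,0.45]$. By Jensen's inequality its total mass is at least $0.10125\,e^{-0.3\nu}$. The mean of $t$ under the normalised measure decreases in $\nu$. At $\nu=2$ this mean equals
$$\frac{2-4.61e^{-0.9}}{2(1-1.9e^{-0.9})}<0.28.$$
A second application of Jensen's inequality gives
$$I(y)\ge0.10125\,e^{-0.3\nu}(y-0.28\rho_0)_+.$$

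The function $ne^{-0.3n}$ increases on the range (11). Hence
$$1.41\,n\cdot0.10125\,e^{-0.3\nu}\ge1.41\cdot2.585\cdot0.10125\,e^{-0.6555}>0.1915.$$
The function $0.1915\,r(1-y)+y$ decreases on $[0,0.1]$ and exceeds $2.95$ at $y=0.1$. Therefore
$$\Gamma_1(y)\ge(2.95-y)(y-0.28\rho_0)_+\ge2.95y-y^2-\tfrac56\rho_0.$$
This completes the proof of (13).

**Step 3: summation.** We have $\rho=\rho_0+\langle w\rangle_{Y\setminus Z}$. So (10) and (12) give $\Gamma\ge2.14\rho$, and hence $\rho\le0.075$.

On $Z$, (13) and $\Gamma_0\ge\frac5{11}y$ give
$$\Gamma_0+\Gamma_1\ge3.4y-y^2-\tfrac56\rho_0.\tag{15}$$
Since $y<0.45$ on $Z$ and $|Z|/\Delta\le n-2\le1.012$, (10) and (15) give $\Gamma\ge2.95\zeta$. Hence $\zeta\le0.06$.

Next, $|Z|/\Delta=R-\rho+\zeta\le0.82-\varepsilon+\zeta$, and $\frac56\rho_0\le3.4-\frac{10}3$. So (15) gives
$$\langle\Gamma_0+\Gamma_1\rangle_Z\ge\langle\tfrac{10}3y-y^2\rangle_Z-\tfrac56(0.82-\varepsilon)\rho_0.$$
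The inequality $1/s\ge(8-s)/16$ for $s>0$, together with (11), gives
$$\frac{15.98}{n_1+1+\sigma_0}\ge4.174-1.2\varepsilon-\sigma_0.$$
Since $\sigma_0\le\sigma$, it follows that
$$\langle\Gamma_2\rangle_B\ge(3.174-1.2\varepsilon)\rho_0-\langle\sigma^2\rangle_B.$$

For $\varepsilon\le0.16$ we have $3.174-1.2\varepsilon-\frac56(0.82-\varepsilon)>2.43$. Adding the bounds for $Z$ and $B$, and using (12) on $Y\setminus Z$, we obtain
$$\Gamma\ge2.4\rho_0+2.4\langle w\rangle_{Y\setminus Z}-\langle\sigma^2\rangle_B+\langle\tfrac{10}3y-y^2\rangle_Z=\Phi.\qquad∎$$

## 7. Proof of Theorem 1

Let $k=\lfloor1.33\Delta^2\rfloor$ and suppose that $\chi'_s(G)>k$. Choose a $k$-critical set $\mathcal E$, and let $e\in\mathcal E$. The first part of Proposition 3 gives $R\ge0.66$.

We claim that $R+\Gamma\ge0.82-O(1/\Delta)$. There is nothing to prove unless $R+\Gamma<0.82$. In that case, Lemma 7 shows that $\Gamma\ge\Phi$ and that the second part of Proposition 3 applies. So
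$$R+\Gamma\ge R+\Phi\ge4\cdot1.33-\tfrac92-O(1/\Delta)=0.82-O(1/\Delta).$$

By (9), every $e\in\mathcal E$ therefore satisfies
$$\operatorname{val}(e)\ge\frac{48}{65}+\frac3{65}\cdot\frac{41}{141}-O(1/\Delta)=\frac{2297}{3055}-O(1/\Delta).$$
Since $1.33\cdot2297=3055.01>3055$, we can fix $v_0$ with $1/1.33<v_0<2297/3055$. For large $\Delta$, Lemma 5 colours $\mathcal E$ with $(1/v_0+o(1))\Delta^2\le k$ colours. This contradicts the choice of $\mathcal E$. ∎
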